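\documentclass[a4paper,11pt]{amsart}

\usepackage[top=3.5cm,bottom=3.5cm,left=3.6cm,right=3.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\ens}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ent}[1]{\lfloor #1\rfloor}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\el}{\mathbb{L}}

\begin{document}

\title[A bounded $\beta$-mixing counter-example]{A short construction of a bounded
$\beta$-mixing counter-example to the weak invariance principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
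In 2013, Giraudo and Voln\'y showed that a strictly stationary $\beta$-mixing
sequence with linear variance and moments of all orders can obey the central limit
theorem and fail the weak invariance principle. They obtained the mixing rate
$N^{-q}$ for any given $q<1/2$, and Giraudo later reached any $q<1$.

We give a short elementary proof of their theorem, based on the smallest
$1$-Lipschitz majorant of an i.i.d.\ sequence. The resulting process is bounded and
has mixing rate $O(1/N)$. For a bounded example this cannot be improved to $o(1/N)$.
\end{abstract}

\maketitle

\section{Introduction and notations}

Let $T$ be an invertible measure preserving transformation of a probability space
$(\Omega,\mathcal F,\mu)$. A measurable function $f\colon\Omega\to\R$ generates the
strictly stationary process $Y=(Y_t)_{t\in\Z}$, $Y_t:=f\circ T^t$. For $f$ centered
and square integrable, put $S_N(f):=Y_0+\dots+Y_{N-1}$ and
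$\sigma_N^2(f):=\E[S_N(f)^2]$.

The \textit{central limit theorem with normalization $\sqrt N$} is the convergence in
law of $S_N(f)/\sqrt N$ to a standard normal variable. The \textit{weak invariance
principle with normalization $\sqrt N$} is the convergence in law of the partial sum
process to a standard Brownian motion. It has two versions. In $D[0,1]$ with the
Skorohod topology, the partial sum process is $u\mapsto S_{\ent{Nu}}(f)/\sqrt N$. In
$C[0,1]$ with the uniform topology, it is the polygonal line through the points
$(t/N,S_t(f)/\sqrt N)$, $0\leqslant t\leqslant N$.

Following Volkonskii and Rozanov \cite{VR}, the dependence between two
$\sigma$-algebras $\mathcal A,\mathcal B\subset\mathcal F$ is measured by
\[
\beta(\mathcal A,\mathcal B):=\frac12\sup\sum_{i,j}
\abs{\mu(A_i\cap B_j)-\mu(A_i)\mu(B_j)},
\]
where $(A_i)$ and $(B_j)$ run over the finite $\mathcal A$-measurable and
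$\mathcal B$-measurable partitions of $\Omega$. The numbers
$\beta_Y(N):=\beta\bigl(\sigma(Y_t,t\leqslant0),\sigma(Y_t,t\geqslant N)\bigr)$ are
non-increasing and at most $1$. The process is \textit{$\beta$-mixing} when they tend
to $0$.

Herrndorf \cite{H} showed that under the stronger condition of $\phi$-mixing, and if
$\liminf_N\sigma_N^2(f)/N>0$, the invariance principle follows from the central limit
theorem. Giraudo and Voln\'y \cite{GV} built a $\beta$-mixing process which, with
normalization $\sqrt N$, satisfies the central limit theorem only. We prove their two
theorems in the following stronger form.

\begin{customthm}{A}\label{A}
There is a centered strictly stationary process $Y=(f\circ T^t)_{t\in\Z}$ such that:
\begin{enumerate}[label=\alph*)]
\item\label{clt} $Y$ satisfies the central limit theorem with normalization $\sqrt N$;
\item\label{nwip} the weak invariance principle with normalization $\sqrt N$ fails for
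$Y$, both in $C[0,1]$ and in $D[0,1]$;
\item\label{var} $N\leqslant\sigma_N^2(f)\leqslant145N$ for all $N\geqslant1$;
\item\label{mix} $\beta_Y(N)\leqslant32/N$ for all $N\geqslant1$;
\item\label{mom} $\abs{Y_0}\leqslant4$.
\end{enumerate}
\end{customthm}

The same process can be made to mix arbitrarily fast along a subsequence.

\begin{customthm}{A'}\label{Aprime}
Given positive numbers $(c_j)_{j\geqslant0}$, one can choose $Y$ so that it satisfies
\ref{clt}--\ref{mom} and also
\begin{enumerate}
\item[d')] $\beta_Y(m_k)\leqslant c_{m_k}$ for all $k\geqslant1$, where
$(m_k)_{k\geqslant1}$ is some increasing sequence of integers.
\end{enumerate}
\end{customthm}

\begin{rem}
Theorem~A of \cite{GV} has $\beta_Y(N)\leqslant C/N^{1/2-\delta}$, for a given
$\delta>0$, in place of \ref{mix}, and finiteness of all moments in place of \ref{mom}.
Theorem~A' of \cite{GV} has d') instead of that polynomial rate. Both therefore follow
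from the statements above. Giraudo \cite{G} showed that the construction of \cite{GV}
can give the rate $N^{-q}$ for any fixed $q<1$. We know of no earlier proof based on a
different construction.
\end{rem}

\begin{rem}
The order of the bound in \ref{mix} is optimal. Merlev\`ede and Peligrad \cite{MP}
proved that a bounded centered strictly stationary sequence satisfies the invariance
principle with normalization $\sqrt{\pi/2}\,\E\abs{S_N(f)}$ provided that
$\liminf_N\sigma_N^2(f)/N>0$ and its strong mixing coefficients are $o(1/N)$. These
coefficients are at most $\beta_Y(N)$. Under \ref{clt} and \ref{var}, this
normalization is equivalent to $\sqrt N$, by uniform integrability. So \ref{clt},
\ref{nwip}, \ref{var} and \ref{mom} together exclude $\beta_Y(N)=o(1/N)$. This remark
is not used below.
\end{rem}

\medskip

\centerline{\textbf{About the method of proof}}
\smallskip

The general plan comes from \cite{GV}. One adds to an i.i.d.\ sequence an independent
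coboundary, whose transfer function is made of triangular peaks; a peak of height $n_k$
occurs at a given time with probability $n_k^{-2}$. Such peaks are too rare to affect
$S_N(f)/\sqrt N$, but they affect the maximum of the first $n_k^2$ partial sums. That a
coboundary can destroy the invariance principle in this way was already known from
Voln\'y and Samek \cite{VS}.

In \cite{GV} the peaks have random signs and are \emph{added}. They can cancel or pile
up, so each height has to be studied separately and then isolated from the lower and
the higher ones. We take the \emph{maximum} of the peaks instead. A peak is then never
cancelled, the slope never exceeds $1$, and past and future are independent given that
the transfer function is small at time $0$. All the estimates reduce to one union bound,
Lemma~\ref{tail}. We need no expansion of the partial sums, no Bonferroni or moment
inequality, and no theorem on mixing coefficients. The only facts quoted are the
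central limit theorem for coin tossing, the reflection principle and basic properties
of weak convergence \cite{Bi}.

The formula for the maximum is classical: it is the Lipschitz envelope used by McShane
\cite{McS}, and a moving maximum in the sense of extreme value theory. The last step of
Lemma~\ref{beta} is a variant of Bradley's bound for a $\sigma$-algebra with a large
atom \cite[Lemma~2.2]{Br}, which is used in \cite{GV}.

\section{Proof}

\subsection{Construction of $f$}

Fix integers $(n_k)_{k\geqslant1}$ with $n_1\geqslant2$ and $n_{k+1}\geqslant2n_k$. For
Theorem~\ref{A} any such sequence will do, for instance $n_k=2^k$. Let
$\varepsilon_i,R_i$ ($i\in\Z$) be independent random variables with
\[
\mu\ens{\varepsilon_i=1}=\mu\ens{\varepsilon_i=-1}=\frac12,\qquad
\mu\ens{R_i=n_k}=\frac1{n_k^2}\quad(k\geqslant1),
\]
and $R_i=0$ with the remaining probability (note that $\sum_kn_k^{-2}\leqslant1/3$). We
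realize the pairs $(\varepsilon_i,R_i)$ as the coordinates of a product space, and $T$
is the shift. Define
\[
g:=\sup_{i\in\Z}\bigl(R_i-\abs i\bigr),\qquad
g_t:=g\circ T^t=\sup_{i\in\Z}\bigl(R_i-\abs{t-i}\bigr).
\]
Taking $i=t$, and using the triangle inequality, we get
\begin{equation}\label{lip}
g_t\geqslant R_t\geqslant0,\qquad g_t\leqslant g_s+\abs{t-s}\qquad(s,t\in\Z).
\end{equation}

\begin{lem}\label{tail}
Let $x>0$, and let $n_k$ be the first term of the sequence which exceeds $x$. Then
$\mu\ens{g>x}\leqslant4/n_k\leqslant4/x$.
\end{lem}

\begin{proof}
If $g>x$, then $R_i=n_j$ for some $j\geqslant k$ and some $i$ with $\abs i<n_j$. Hence
\[
\mu\ens{g>x}\leqslant\sum_{j\geqslant k}2n_j\cdot\frac1{n_j^2}\leqslant\frac4{n_k}.
\qedhere
\]
\end{proof}

In particular $\ens{g=\infty}$ is a null set. It is $T$-invariant by \eqref{lip}, and
we discard it. Our function is
\[
f:=\varepsilon_0+3(g\circ T-g).
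\]
With $W_N:=\varepsilon_0+\dots+\varepsilon_{N-1}$, we have
\begin{equation}\label{sum}
Y_t=\varepsilon_t+3(g_{t+1}-g_t),\qquad S_N(f)=W_N+3(g_N-g_0).
\end{equation}
By \eqref{lip}, $\abs{Y_t}\leqslant4$, which is \ref{mom}.

\subsection{Mixing rates}

\begin{lem}\label{beta}
For each integer $n\geqslant1$, $\beta_Y(2n+1)\leqslant2\mu\ens{g>n}$.
\end{lem}

\begin{proof}
Let
\[
G:=\ens{g\leqslant n}=\bigcap_{i\in\Z}\ens{R_i\leqslant n+\abs i}.
\]
We may assume $\mu(G)>0$; put $\nu:=\mu(\,\cdot\mid G)$. Since $G$ restricts each
coordinate separately, $(\varepsilon_i,R_i)_{i<0}$ and $(\varepsilon_i,R_i)_{i>0}$ are
still independent under $\nu$.

On $G$, for $t\geqslant n$ and $i\leqslant0$, we have
$R_i-\abs{t-i}=R_i-\abs i-t\leqslant0\leqslant R_t$. So the supremum defining $g_t$ can
be restricted to $i>0$. Symmetrically, for $t\leqslant-n$ it can be restricted to $i<0$.
Thus, on $G$, the sequence $(Y_t)_{t\geqslant n}$ is a function of the coordinates with
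$i>0$, and $(Y_t)_{t\leqslant-n-1}$ is a function of those with $i<0$. These two
sequences are therefore independent under $\nu$.

Let $A\in\sigma(Y_t,t\leqslant-n-1)$ and $B\in\sigma(Y_t,t\geqslant n)$. As
$\mu\geqslant\mu(G)\nu$, both $\mu(A\cap B)$ and $\mu(A)\mu(B)$ are at least
$\mu(G)^2\nu(A)\nu(B)$, whence
\[
\abs{\mu(A\cap B)-\mu(A)\mu(B)}\leqslant\mu(A\cap B)+\mu(A)\mu(B)-2\mu(G)^2\nu(A)\nu(B).
\]
When $A$ and $B$ run over two partitions, the right-hand sides add up to $2-2\mu(G)^2$.
By stationarity, $\beta_Y(2n+1)\leqslant1-\mu(G)^2\leqslant2(1-\mu(G))$.
\end{proof}

For $N\geqslant3$, take $n:=\ent{(N-1)/2}\geqslant N/4$. Lemmas~\ref{tail}
and~\ref{beta} give $\beta_Y(N)\leqslant8/n\leqslant32/N$. The cases $N=1,2$ are
trivial, so \ref{mix} holds.

For d'), put $m_k:=2n_k+1$ and choose the sequence recursively, with
$n_{k+1}\geqslant\max\ens{2n_k,8/c_{m_k}}$. The same two lemmas give
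$\beta_Y(m_k)\leqslant2\mu\ens{g>n_k}\leqslant8/n_{k+1}\leqslant c_{m_k}$.

\subsection{Failure of the invariance principle}

Put $M_N:=\max_{0\leqslant t\leqslant N}S_t(f)$.

\begin{lem}\label{max}
If $n=n_k$ and $N=n^2$, then $\mu\{M_N\geqslant2\sqrt N\}\geqslant0.3-12/n$.
\end{lem}

\begin{proof}
Let $\tau$ be the first $t\geqslant1$ such that $R_t=n$. Then
$\mu\ens{\tau\leqslant N}=1-(1-1/N)^N\geqslant1-e^{-1}>0.6$. The walk $(W_t)$ is
symmetric and independent of $\tau$, so the event
$\ens{\tau\leqslant N,\ W_\tau\geqslant0}$ has probability at least $0.3$. If it occurs
and $g_0\leqslant n/3$, then by \eqref{lip} and \eqref{sum},
\[
M_N\geqslant W_\tau+3(g_\tau-g_0)\geqslant3n-n=2\sqrt N.
\]
Finally, $\mu\ens{g_0>n/3}\leqslant12/n$ by Lemma~\ref{tail}.
\end{proof}

The map $x\mapsto\sup_{u\in[0,1]}x(u)$ is continuous on $C[0,1]$ and on $D[0,1]$, and it
sends both versions of the partial sum process to $M_N/\sqrt N$. Suppose that the
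invariance principle holds in one of these spaces. Then $M_N/\sqrt N$ converges in law
to the maximum of a standard Brownian motion on $[0,1]$. By the reflection principle
this maximum has the law of $\abs Z$, with $Z$ standard normal. So
\[
\limsup_{N\to\infty}\mu\{M_N\geqslant2\sqrt N\}\leqslant
\mathbb P\ens{\abs Z\geqslant2}\leqslant\frac14,
\]
which contradicts Lemma~\ref{max} as $k\to\infty$. This proves \ref{nwip}.

\subsection{Proof of \ref{clt} and \ref{var}}

Let $D_N:=g_N-g_0$. By \eqref{lip}, $\abs{D_N}\leqslant N$ and
$\abs{D_N}\leqslant\max\ens{g_0,g_N}$. The second inequality and Lemma~\ref{tail} give
$\mu\ens{\abs{D_N}>x}\leqslant8/x$ for all $x>0$. Hence $D_N/\sqrt N\to0$ in
probability, and \ref{clt} follows from \eqref{sum} and the central limit theorem for
$W_N$. Moreover,
\[
\E[D_N^2]=\int_0^N2x\,\mu\ens{\abs{D_N}>x}\,dx\leqslant16N.
\]
In particular $N\abs{\E[f]}=3\abs{\E[D_N]}\leqslant12\sqrt N$ for every $N$, so $f$ is
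centered. Since $W_N$ is centered and independent of $D_N$,
\[
N\leqslant\sigma_N^2(f)=N+9\,\E[D_N^2]\leqslant145N.
\]
This is \ref{var}, and Theorems~\ref{A} and~\ref{Aprime} are proved.\qed

\begin{rem}
As in \cite{GV}, the transfer function lies in $\el^p$ for $0<p<1$ and not in $\el^1$.
The first claim follows from Lemma~\ref{tail}. For the second, $g\geqslant n_k/2$ as
soon as $R_i=n_k$ for some $i$ with $\abs i\leqslant n_k/2$. So
$\mu\ens{g\geqslant n_k/2}\geqslant1-(1-n_k^{-2})^{n_k}\geqslant1/(2n_k)$, and
$x\mu\ens{g\geqslant x}$ does not tend to $0$ as $x\to\infty$.
\end{rem}

\begin{thebibliography}{9}

\bibitem{Bi} P.~Billingsley, \emph{Convergence of probability measures}, Wiley, New
York, 1968.

\bibitem{Br} R.~C. Bradley, \emph{On the central limit question under absolute
regularity}, Ann. Probab. \textbf{13} (1985), 1314--1325.

\bibitem{G} D.~Giraudo, \emph{An improvement of the mixing rates in a counter-example to
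the weak invariance principle}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015),
953--958.

\bibitem{GV} D.~Giraudo and D.~Voln\'y, \emph{A strictly stationary $\beta$-mixing
process satisfying the central limit theorem but not the weak invariance principle},
Stochastic Process. Appl. \textbf{124} (2014), 3769--3781; arXiv:1304.7960.

\bibitem{H} N.~Herrndorf, \emph{The invariance principle for $\varphi$-mixing
sequences}, Z. Wahrsch. Verw. Gebiete \textbf{63} (1983), 97--108.

\bibitem{McS} E.~J. McShane, \emph{Extension of range of functions}, Bull. Amer. Math.
Soc. \textbf{40} (1934), 837--842.

\bibitem{MP} F.~Merlev\`ede and M.~Peligrad, \emph{The functional central limit theorem
under the strong mixing condition}, Ann. Probab. \textbf{28} (2000), 1336--1352.

\bibitem{VR} V.~A. Volkonskii and Yu.~A. Rozanov, \emph{Some limit theorems for random
functions.~I}, Theory Probab. Appl. \textbf{4} (1959), 178--197.

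\bibitem{VS} D.~Voln\'y and P.~Samek, \emph{On the invariance principle and the law of
iterated logarithm for stationary processes}, in: Mathematical physics and stochastic
analysis (Lisbon, 1998), World Scientific, 2000, 424--438.

\end{thebibliography}

\end{document}
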